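\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[A short proof of the Lee--Schiffler formula]{A short proof of the
Lee--Schiffler formula for non-commutative cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a field $\Bbbk$ of characteristic zero, and write $K=\Bbbk(x,y)$ for the
free skew field on two generators. To each integer $r\ge1$ Kontsevich attached
the $\Bbbk$-automorphism of $K$
\[
F_r:\quad x\mapsto xyx^{-1},\qquad y\mapsto(1+y^r)x^{-1}.
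\]
Call an element of $K$ \emph{positive} if it is a finite sum of words in
$x^{\pm1}$ and $y^{\pm1}$.

\begin{conjecture}[Kontsevich]\label{conj}
Every power of $F_{r_2}\circ F_{r_1}$ sends $x$ and $y$ to positive elements,
whatever the integers $r_1,r_2\ge1$.
\end{conjecture}

Lee and Schiffler \cite{LS2} expanded $F_r^n(x)$ as a sum of monomials indexed
by collections of colored subpaths of a Dyck path. This note gives a short,
self-contained proof of their formula (Theorem~\ref{main}), and so of its
consequence:

\begin{theorem}[Lee--Schiffler]\label{intro}
Conjecture~\ref{conj} is true for $r_1=r_2$.
\end{theorem}

We cut the Dyck path in two. The product of the sums for the two pieces exceeds
the sum for the whole path by a single product of smaller sums. The resulting
recursion is invariant under a conjugate of $F_r$, so it needs to be checked
in $K$ at one level only, and that takes three lines.

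When $x$ and $y$ commute, the elements $F_r^n(x)$ are the cluster variables of
a skew-symmetric cluster algebra of rank two, and the formula becomes that of
\cite{LS1}.

The Laurent property is due to Usnich \cite{U} for $r_1=r_2$ and to Berenstein
and Retakh \cite{BR} in general. Di Francesco and Kedem \cite{DK} proved
positivity for $r_1r_2=4$. Rupel \cite{R1} extended the argument of \cite{LS2}
to unequal parameters, a case not treated here, and later found another
expansion in terms of compatible gradings \cite{R2}. The proofs in
\cite{LS2,R1} apply $F_r$ to a sum over an enlarged family of collections,
follow the cancellation of the factors $(1+y^r)^{-1}$, and remove the excess by
a filtration and a simultaneous induction of two lemmas. None of these steps is
needed below.

\smallskip
\noindent\emph{Attribution.} Our cuts are the classical standard factorizations
of Christoffel words \cite{BLRS}. The substitution $\sigma$, the description of
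the first slope that exceeds the diagonal, and the common treatment of red and
green subpaths are in Burcroff's paper \cite{B}. Products like our correction
term occur in \cite{LS2,R1}, and Lemma~\ref{mon} is, up to conjugation, a
statement of \cite{R1}. Iterating \eqref{rec} gives a relation of the same
shape as the key identity of \cite{BR}. The words $B_{k,j}$ are analogues of
the truncated preprojective representations of Rupel and Weist \cite{RW}. The
contribution of this note is the direct induction over these words, with the
explicit values $b_{k,j}$. No result of the papers just cited is assumed.

\section{Main Result}

Definitions \ref{d1}--\ref{d4} are those of \cite{LS2}. In them $r\ge2$ and
$n\ge4$.

\begin{definition}\label{d1}
Put $c_1=0$, $c_2=1$ and $c_{m+1}=rc_m-c_{m-1}$. The \emph{diagonal} is the
segment from $(0,0)$ to $(c_{n-1}-c_{n-2},c_{n-2})$, and $s$ is its slope.
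Among the lattice paths with unit east and north steps that join its ends and
stay weakly below it, the highest is the \emph{maximal Dyck path} $\D_n$. Its
edges, in order, are $\alpha_1,\dots,\alpha_{c_{n-1}}$. We write $v_0$ for the
origin, $v_i$ for the top of the $i$-th vertical edge, and $s_{i,t}$ for the
slope (possibly $\infty$) of the segment $v_iv_t$.
\end{definition}

\begin{definition}\label{d2}
For $0\le i<l\le c_{n-2}$, the \emph{colored subpath} $\alpha(i,l)$ is
\begin{itemize}
\item \emph{blue} if $s_{i,t}\le s$ whenever $i<t\le l$;
\item \emph{$(m,w)$-green} if it is not blue and the least $t>i$ with
$s_{i,t}>s$ equals $i+c_m-wc_{m-1}$, where $3\le m\le n-1$ and
$1\le w\le r-2$;
\item \emph{red} in the remaining cases.
\end{itemize}
A blue or green $\alpha(i,l)$ is the part of $\D_n$ between $v_i$ and $v_l$. A
red one consists of this part and one \emph{extra edge}, the edge that ends at
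$v_i$.
\end{definition}

\begin{definition}\label{d3}
The elements of $\FF(\D_n)$ are the sets $\beta$ of colored subpaths and single
edges such that
\begin{enumerate}
\item distinct members of $\beta$ share no edge;
\item if $\alpha(i,l)$ and $\alpha(i',l')$ are in $\beta$, then $l\ne i'$;
\item if $\alpha(i,l)\in\beta$ is $(m,w)$-green, then some member of $\beta$
contains one of the last $c_{m-1}-wc_{m-2}$ edges before $v_i$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d4}
For $\beta\in\FF(\D_n)$, the monomial $\beta_{[e]}$ of the edge $\alpha_e$ is
read from the table
\[
\begin{array}{l|c|c}
\text{the edge }\alpha_e\text{ is}&\text{horizontal}&\text{vertical}\\ \hline
\text{in no member of }\beta&x^{-1}y^r&x^{-1}y^{r-1}\\
\text{itself a member of }\beta&x^{-1}&x^{-1}y^{-1}\\
\text{the extra edge of a red member}& &x^{-1}y^{-1}\\
\text{any other edge of a colored member}&1&y^{-1}\text{ or }xy^{-1}
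\end{array}
\]
The last entry is $y^{-1}$ if $\alpha_{e-r+1}$ is a horizontal edge of the same
member, and $xy^{-1}$ if it is a vertical edge of that member.
\end{definition}

Write $F=F_r$, and put $x_n=F^n(x)$ and $y_n=F^n(y)$ for $n\in\mathbb Z$.

\begin{theorem}[Lee--Schiffler]\label{main}
For $r\ge2$ and $n\ge4$,
\[
x_{n-1}=\sum_{\beta\in\FF(\D_n)}xyx^{-1}y^{-1}x\,
\beta_{[1]}\beta_{[2]}\cdots\beta_{[c_{n-1}]}\,x^{-1}.
\]
\end{theorem}

\begin{corollary}
For all $r\ge1$ and $n\in\mathbb Z$, the elements $x_n$ and $y_n$ are positive.
In particular, Theorem~\ref{intro} holds.
\end{corollary}

\begin{proof}
Since $1+y^r$ commutes with $y$, the element $C=xyx^{-1}y^{-1}$ is fixed by
$F$. As $F(x)=Cy$, we get $x_{n+1}=Cy_n$. If $\tau$ exchanges $x$ and $y$, then
$F^{-1}=\tau F\tau$, so $x_{-n}=\tau(y_n)$ and $y_{-n}=\tau(x_n)$. It is
therefore enough to treat $y_n$ for $n\ge2$. For $r\ge2$ apply
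Theorem~\ref{main}. For $r=1$ the rule $y_{n+1}=(1+y_n)(Cy_{n-1})^{-1}$ gives
\[
y_2=(1+x+y)y^{-1}x^{-1},\quad y_3=(1+x)y^{-1}C^{-1},\quad
y_4=xC^{-1},\quad y_5=CyC^{-1},
\]
and hence $y_{n+5}=Cy_nC^{-1}$.
\end{proof}

\begin{example}\label{ex}
Take $r=3$ and $n=5$, as in \cite{LS2}. With $E$ and $N$ for east and north
steps, $\D_5=EEN\,EEN\,EN$. The subpath $\alpha(1,3)$ is $(3,1)$-green,
$\alpha(2,3)$ is red, and the other four colored subpaths are blue. The set
$\FF(\D_5)$ has $365$ elements.
\end{example}

\section{Proofs}

From now on $r\ge2$, and paths are words in $E$ and $N$. Let $\sigma$ be the
substitution $E\mapsto E^{r-1}N$, $N\mapsto E^{r-2}N$. For $k\ge0$ and
$0\le j\le r-1$ put $A_k=\sigma^k(E)$ and $B_{k,j}=\sigma^k(E^jN)$. Then, for
$0\le j\le r-2$,
\begin{equation}\label{words}
B_{k,r-1}=A_{k+1},\qquad B_{k,r-2}=B_{k+1,0},\qquad B_{k,j+1}=A_kB_{k,j},
\end{equation}
and consequently
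\begin{equation}\label{peel}
A_k=A_{k-1}^{r-1}\,A_{k-2}^{r-2-j}\,B_{k-2,j}\qquad(k\ge2).
\end{equation}

\begin{definition}
The \emph{long hook} is $A_1=E^{r-1}N$ and the \emph{short hook} is
$B_{1,0}=E^{r-2}N$. The words $A_k$ and $B_{k,j}$ with $k\ge1$ are
\emph{blocks}. They are products of hooks. By \eqref{words}, a block other than
a hook equals $B_{k,j+1}$ for some $k\ge1$ and $0\le j\le r-2$. The pair
$(k,j)$ is unique, because the length increases with $(k,j)$ in lexicographic
order. We \emph{cut} this block as $A_k\,|\,B_{k,j}$, and go on cutting both
parts until only hooks remain. Each junction between two hooks of a block is
then the site of exactly one cut $U|V$, where $U$ and $V$ are regarded as
subpaths.

The \emph{window} of the cut $U|V$ consists of the last $\omega(V)$ edges of
$U$, where $\omega(V)$ is the number of short hooks in $V$.
\end{definition}

The number $\omega(B_{k,j})$ counts the letters $N$ in $B_{k-1,j}$, and for
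$k\ge2$ this is the length of $B_{k-2,j}$. So the window of $A_k|B_{k,j}$ is
the last edge of $A_k$ if $k=1$, and the last factor in \eqref{peel} if
$k\ge2$.

\begin{definition}
To \emph{mark} a block, \emph{paint} some of its hooks, and declare each edge
of the other hooks to be \emph{selected} or \emph{blank}. The \emph{weight} of
the marking is the product, from left to right, of the monomials
\[
\begin{array}{c|c|c|c|c}
\text{blank }E&\text{blank }N&\text{selected }E&\text{selected }N&
\text{painted hook }E^jN\\ \hline
x^{-1}y^r&x^{-1}y^{r-1}&x^{-1}&x^{-1}y^{-1}&x^{r-1-j}y^{-1}
\end{array}
\]
A cut $U|V$ is \emph{violated} if all hooks of $V$ are painted and all edges of
the window are blank. A marking is \emph{admissible} if it violates no cut, and
$Z(W)$ is the total weight of the admissible markings of the block $W$.
Finally, $p(W)$ is the weight of a product of hooks $W$ when it is entirely
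painted, and $q(W)$ is the weight of a word $W$ when it is entirely blank.
\end{definition}

On the algebraic side, let $G$ be the automorphism
$f\mapsto x^{-1}F(xfx^{-1})x$ of $K$, and put
\begin{gather*}
z=x^{-1}yxy^{-1},\qquad a=x^{-1}(1+y^r),\\
a_k=G^k(a),\qquad b_{k,j}=G^k\bigl((a^{j+1}+x^{r-1-j})y^{-1}\bigr).
\end{gather*}

\begin{lemma}\label{dict}
For $n\ge4$ we have $\D_n=A_{n-3}$ and
\[
\sum_{\beta\in\FF(\D_n)}\beta_{[1]}\cdots\beta_{[c_{n-1}]}=Z(A_{n-3}).
\]
\end{lemma}

\begin{lemma}\label{alg}
We have $a_{-1}=x^{-1}yx$ and $x_{n-1}=xz^{-1}a_{n-3}x^{-1}$. Moreover, for
$k\ge0$ and $0\le j\le r-2$,
\begin{gather}
b_{k,r-1}=a_{k+1},\qquad b_{k,r-2}=b_{k+1,0},\label{shift}\\
b_{k,j+1}=a_kb_{k,j}-a_{k-1}^{r-1}\,a_{k-2}^{r-2-j}\,z.\label{rec}
\end{gather}
\end{lemma}

\begin{lemma}\label{mon}
For $k\ge2$ and $0\le j\le r-2$ we have $q(B_{k-2,j})\,p(B_{k,j})=z$.
\end{lemma}

The three lemmas are independent of one another. We first deduce the theorem
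from them.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $xz^{-1}=xyx^{-1}y^{-1}x$, Lemmas \ref{dict} and \ref{alg} reduce the
theorem to the equality $Z(A_k)=a_k$ for $k\ge1$. We prove it together with
$Z(B_{k,j})=b_{k,j}$.

In an unpainted hook, the two choices for an edge $E$ have total weight $a$,
and those for $N$ have total weight $ay^{-1}$. A hook $E^jN$ has no cuts, so
$Z(E^jN)=a^{j+1}y^{-1}+x^{r-1-j}y^{-1}=b_{0,j}$. By \eqref{shift}, this says
that $Z(A_1)=a_1$ and $Z(B_{1,0})=b_{1,0}$.

Suppose that $Z(A_i)=a_i$ for $1\le i\le k$, and that $Z(B_{k,j})=b_{k,j}$ for
some $j\le r-2$. It suffices to show that $Z(B_{k,j+1})=b_{k,j+1}$, because
\eqref{words} and \eqref{shift} then carry the induction from $k$ to $k+1$. A
marking of $B_{k,j+1}$ is admissible exactly when its restrictions to $A_k$ and
$B_{k,j}$ are admissible and the cut between them is not violated. The entirely
painted marking of $B_{k,j}$ is admissible. Hence
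\[
Z(B_{k,j+1})=a_kb_{k,j}-Z^\circ\,p(B_{k,j}),
\]
where $Z^\circ$ is the total weight of the admissible markings of $A_k$ in
which the window of $A_k|B_{k,j}$ is blank. By \eqref{rec}, it remains to see
that
\begin{equation}\label{goal}
Z^\circ\,p(B_{k,j})=a_{k-1}^{r-1}\,a_{k-2}^{r-2-j}\,z.
\end{equation}
For $k=1$ the left side is
$a^{r-1}x^{-1}y^{r-1}\cdot y^{-j}xy^{-1}=a^{r-1}(x^{-1}yx)^{r-2-j}z$, as
required.

Let $k\ge2$. Cutting $A_k$ peels off the factors of \eqref{peel} from left to
right. The right part of each of these cuts contains the last edge of $A_k$,
which is blank, so none of them is violated. Every other cut belongs to a
single factor, and no cut of the blank last factor is violated. The remaining
factors are therefore marked independently, and each $A_i$ contributes $a_i$.
(For $k=2$ the factors $A_0=E$ are not separated by cuts. They are edges of the
last hook, which is unpainted, and each contributes $a=a_0$.) Thus
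\[
Z^\circ=a_{k-1}^{r-1}\,a_{k-2}^{r-2-j}\,q(B_{k-2,j}),
\]
and Lemma~\ref{mon} gives \eqref{goal}.
\end{proof}

In Example~\ref{ex}, for instance, setting $x=y=1$ gives $Z(A_1)=9$,
$Z(B_{1,0})=5$, $Z(B_{1,1})=9\cdot5-4=41$ and $Z(A_2)=9\cdot41-4=365$.

\begin{proof}[Proof of Lemma~\ref{alg}]
The definition of $G$ gives $G(x)=y$ and $G(y)=yay^{-1}$, whence
$G(z)=aya^{-1}y^{-1}=z$. Next, $G(zx)=zy=x^{-1}yx$ and $G(x^{-1}yx)=a$. So
$a_{-1}=x^{-1}yx$ and $a_{-2}=zx=(x^{-1}y)\,x\,(x^{-1}y)^{-1}$, and
\[
x_{n-1}=x\,G^{n-1}(x)\,x^{-1}=xz^{-1}a_{n-3}x^{-1}.
\]
As $G$ fixes $z$, we need to check \eqref{shift} and \eqref{rec} only for
$k=0$:
\begin{gather*}
a_1=G\bigl(x^{-1}(1+y^r)\bigr)=(1+a^r)y^{-1}=b_{0,r-1},\\
b_{1,0}=G\bigl(x^{-1}y^{r-1}+(1+x^r)x^{-1}y^{-1}\bigr)
 =a^{r-1}y^{-1}+(1+y^r)a^{-1}y^{-1}=b_{0,r-2},\\
ab_{0,j}-b_{0,j+1}=(ax-1)x^{r-2-j}y^{-1}=x^{-1}y^rx^{r-1-j}y^{-1}
 =a_{-1}^{r-1}a_{-2}^{r-2-j}z.\qedhere
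\end{gather*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mon}]
We imitate $G$ with the monomial $u=x^{-1}y^r$ in place of $a$. Let $g$ be the
endomorphism of the free group on $x,y$ with $g(x)=y$ and $g(y)=yuy^{-1}$. Then
$g(z)=uyu^{-1}y^{-1}=z$, and for $0\le j\le r-1$
\begin{align*}
g(x^{-1}y^{j+1})&=u^{j+1}y^{-1}=q(B_{0,j}),\\
g(x^{r-1-j}y^{-1})&=y^{-j}xy^{-1}=p(B_{1,j}).
\end{align*}
The cases $j=r-1$ and $j=r-2$ show that $g\circ q=q\circ\sigma$ on letters and
$g\circ p=p\circ\sigma$ on hooks, hence on their products. Therefore
\[
q(B_{k-2,j})\,p(B_{k,j})=g^{k-1}(x^{-1}y^{j+1}\cdot y^{-j}xy^{-1})
=g^{k-1}(z)=z.\qedhere
\]
\end{proof}

What is left is to match Definitions \ref{d1}--\ref{d4} with the language of
cuts.

\begin{proof}[Proof of Lemma~\ref{dict}]
\emph{The path.} Write $[W]\in\mathbb Z^2$ for the displacement of a word $W$.
From $A_{k+1}=A_k^{r-1}B_{k,0}$ and $A_k=A_{k-1}B_{k,0}$ we get
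$[A_{k+1}]=r[A_k]-[A_{k-1}]$, so $[A_k]=(c_{k+2}-c_{k+1},c_{k+1})$. Since
$\sigma$ acts on displacements with determinant $1$, we have
$\det([A_k],[B_{k,j}])=1$. Thus, for $k\ge0$, the chord of
$B_{k,j+1}=A_kB_{k,j}$ and the chords of its two factors bound a triangle of
area $1/2$ lying below the first chord. By induction on length, each $A_k$ and
$B_{k,j}$ lies weakly below its chord, and the region in between is a union of
such triangles, with vertices on the path. These triangles contain no lattice
points except their vertices. Hence $A_{n-3}=\D_n$.

\emph{The slopes.} Let $U|V=A_k|B_{k,j}$ be a cut of $\D_n$, so that
$k\le n-4$. The word $\D_n=\sigma^{k+1}(A_{n-4-k})$ is a product of copies of
$U^{r-1-j}V$ and $U^{r-2-j}V$, and it begins with the former. So $[\D_n]$ is a
combination of $[U]$ and $[V]$ with positive coefficients. As
$\det([U],[V])=1$, the left part of every cut has slope less than $s$, and the
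right part has slope greater than $s$.

Let $v_i$ be the site of $U|V$. By induction on the length of a block, each
junction inside it is reached from its start along a succession of left parts
of cuts. So $s_{i,t}<s$ for every $v_t$ strictly inside $V$, and the least
$t>i$ with $s_{i,t}>s$ marks the end of $V$. All $\alpha(0,l)$ are blue. For
$i>0$, we conclude that $\alpha(i,l)$ is not blue exactly when it contains $V$.

\emph{The colors.} By \eqref{words}, $V$ is either the short hook or one of the
blocks $B_{k,j}$ with $k\ge1$ and $1\le j\le r-2$. For such a block put $m=k+2$
and $w=r-1-j$. The equalities $A_{k+1}=A_k^wB_{k,j}$ and
$A_k=A_{k-1}^wB_{k-1,j}$ show that
\[
B_{k,j}\text{ has }c_m-wc_{m-1}\text{ hooks},\qquad
\omega(B_{k,j})=c_{m-1}-wc_{m-2}.
\]
The numbers of hooks are at least $2$ and increase strictly with $(k,j)$ in
lexicographic order. Hence a non-blue $\alpha(i,l)$ is red if $V$ is the short
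hook, and then the window at $v_i$ is its extra edge. Otherwise it is
$(m,w)$-green for exactly one pair $(m,w)$, and the window is the set of edges
named in Definition~\ref{d3}(3). Every block except the short hook begins with
a long hook, so a colored subpath whose first hook is short is red.

\emph{The bijection.} Given $\beta\in\FF(\D_n)$, paint the hooks between $v_i$
and $v_l$ for every $\alpha(i,l)\in\beta$. Select the single edges of $\beta$
and the extra edges of its red members, and leave all other edges blank. By
conditions (1) and (2) of Definition~\ref{d3}, the colored members of $\beta$
correspond to the maximal runs of painted hooks, so the marking determines
$\beta$. A marking arises in this way if and only if, for each maximal run from
$v_i$ to $v_l$ with $\alpha(i,l)$ red or green, the window at $v_i$ is not
entirely blank. (In the red case the window is unpainted by maximality, so this
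means that the extra edge is selected.) In other words, no cut at the start of
a maximal run is violated. But a violated cut follows a blank edge and precedes
a painted hook, so it is always at the start of a maximal run. We have obtained
a bijection from $\FF(\D_n)$ onto the admissible markings of $\D_n$.

Blank and selected edges have the same monomials on both sides. Let $\alpha_e$
be the vertical edge of a painted hook. If the hook is long, then
$\alpha_{e-r+1}$ is its first edge, and the hook contributes $y^{-1}$. If it is
short, then $\alpha_{e-r+1}$ is the preceding vertical edge. This edge lies in
the same colored subpath, as the extra edge if the hook comes first, and the
hook contributes $xy^{-1}$. So the bijection preserves weights.
\end{proof}

\end{document}
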